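\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ind}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Ratio limits of random walks on groups and the amenable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a symmetric, aperiodic, generating probability measure on a
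countable group. We determine the linear relations that the ratios
$\mu^n(g)/\mu^n(e)$ are forced to satisfy as $n\to\infty$. A relation that
holds in the quasi-regular representation over some amenable subgroup holds
for every $\mu$. Any other symmetric relation fails almost surely when the
weights of $\mu$ are drawn at random. In particular, for almost every $\mu$ the
ratio tends to one exactly on the amenable radical. This settles the conjectures
of Elder and Rogers. For finitely generated acylindrically hyperbolic groups the
measure can be taken finitely supported. The proofs use concentration at the
right end of the spectrum, which identifies ratio limits with ground states on
the reduced group $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper concerns ratios of transition probabilities of symmetric random walks
on groups. Throughout, $G$ is a countable group with identity $e$, and $\mu^n$
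is the $n$-th convolution power of a probability measure $\mu$ on $G$. We call
$\mu$ \emph{admissible} if it is symmetric, its support generates $G$, and it is
aperiodic, that is, $\mu^k(e)>0$ for some odd $k$. The support may be infinite.
For admissible $\mu$ and large $n$ we set
\begin{equation}\label{ratio}
 \varphi_n(g)=\frac{\mu^n(g)}{\mu^n(e)},\qquad g\in G .
\end{equation}
These ratios govern the initial segment of a walk conditioned to return to $e$
at a distant time. We do not assume that they converge. Any pointwise limit of
$(\varphi_n)$ along a subsequence is called a \emph{ratio limit} of $\mu$.

Avez \cite{Avez} proved that $\varphi_n\to1$ pointwise when $G$ is amenable.
To extend his theorem to other groups, Elder and Rogers \cite{ER} introduced
\[
 A_\mu=\{g\in G:\ \varphi_n(g)\to 1\}.
\]
For finitely generated $G$ they showed that $A_\mu$ is an amenable subgroup
containing every finite normal subgroup. They also showed that it can depend on
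$\mu$ and need not be normal. Let $\Rad(G)$ denote the amenable radical, which
is the largest amenable normal subgroup of $G$. By \cite[Proposition~7.2]{ER},
each element outside $\Rad(G)$ is missed by $A_\mu$ for some $\mu$ that depends
on the element. Elder and Rogers conjectured that a single measure detects the
radical, so that $A_\mu=\Rad(G)$ for some admissible $\mu$
\cite[Conjecture~7.5]{ER}. They also conjectured that $A_\mu$ always contains
$\Rad(G)$ \cite[Conjecture~7.4]{ER}.

We will see that almost every measure detects the radical. By \emph{random
weights} we mean a random function $w:G\to[0,\infty)$ with $w(g)=w(g^{-1})$ and
$\sum_g w(g)<\infty$, whose values on distinct pairs $\{g,g^{-1}\}$ are
independent and have absolutely continuous laws. The measure
\begin{equation}\label{muw}
 \mu_w=\frac{w}{\sum_g w(g)}
\end{equation}
has full support almost surely, and is then admissible. Our first theorem proves
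both conjectures.

\begin{theorem}\label{Thm:1}
Let $G$ be a countable group.
\begin{enumerate}
\item[(a)] For any random weights $w$, the measure $\mu=\mu_w$ almost surely
satisfies
\[
 \limsup_{n\to\infty}\varphi_n(g)<1\qquad\text{for all } g\notin\Rad(G).
\]
\item[(b)] $\Rad(G)\subseteq A_\mu$ for every admissible $\mu$.
\end{enumerate}
Consequently $A_{\mu_w}=\Rad(G)$ almost surely.
\end{theorem}

For instance, let $\mu_0$ be a symmetric probability measure, let $\eps$ be a
positive, symmetric, summable function on $G$, and take $w(g)$ uniform on
$(\mu_0(g),\mu_0(g)+\eps(g))$. We see that measures with $A_\mu=\Rad(G)$ are
dense in total variation and can have arbitrarily light tails.

The statement $g\in A_\mu$ is one linear relation among the limits of
\eqref{ratio}. The next two theorems treat all linear relations. For a unitary
representation $\pi$, a bounded function $\varphi$ on $G$, and $a\in\ell^1(G)$,
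we write
\[
 \pi(a)=\sum_g a(g)\pi(g),\qquad \varphi(a)=\sum_g a(g)\varphi(g).
\]
The left regular representation is $\la$, and $\la_{G/H}$ is the quasi-regular
representation on $\ell^2(G/H)$. Ratio limits are positive definite
(Theorem~\ref{T:edge}), and $\pi_\varphi$ denotes the GNS representation of a
positive definite function $\varphi$.

\begin{theorem}\label{Thm:2}
If $\mu$ is admissible and $H$ is an amenable subgroup of $G$, then
\begin{equation}\label{bound}
 \limsup_{n\to\infty}|\varphi_n(a)|\le\|\la_{G/H}(a)\|,\qquad a\in\ell^1(G).
\end{equation}
Moreover, there is an amenable subgroup $H_0$, depending only on $G$, such that
every ratio limit $\varphi$ of every admissible measure satisfies
\begin{equation}\label{equal}
 \|\pi_\varphi(a)\|=\|\la_{G/H_0}(a)\|,\qquad a\in\ell^1(G).
\end{equation}
The $C^*$-algebra generated by $\pi_\varphi(G)$ is simple.
\end{theorem}

The case $H=G$ of \eqref{bound} is Avez's theorem. Subgroups that are not normal
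can force relations even when the radical is trivial, as
Example~\ref{Ex:tree} shows. The following converse says that no further
relations are forced. Since $\varphi_n(g)=\varphi_n(g^{-1})$, it is enough to
consider symmetric coefficients.

\begin{theorem}\label{Thm:3}
Let $a:G\to\RR$ be finitely supported with $a(g)=a(g^{-1})$, and let $w$ be
random weights. The following are equivalent.
\begin{enumerate}
\item[(i)] $\la_{G/H}(a)=0$ for some amenable subgroup $H$.
\item[(ii)] $\varphi_n(a)\to0$ for every admissible $\mu$.
\item[(iii)] With positive probability, $\liminf_n|\varphi_n(a)|=0$ for
$\mu=\mu_w$.
\end{enumerate}
\end{theorem}

Recall that $G$ is \emph{$C^*$-simple} if its reduced $C^*$-algebra $C^*_r(G)$
is simple.

\begin{corollary}\label{Cor}
Let $\varphi$ be a ratio limit of an admissible measure. Then $G$ is
$C^*$-simple if and only if $\|\pi_\varphi(a)\|=\|\la(a)\|$ for all
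$a\in\ell^1(G)$. In that case, almost surely, every ratio limit of $\mu_w$ takes
rationally independent values on the distinct pairs $\{g,g^{-1}\}$.
\end{corollary}

The conjectures place no restriction on the support, but one may ask for a
finitely supported measure with $A_\mu=\Rad(G)$. We do not know whether every
finitely generated group has one. Random weights on a prescribed finite
generating set are not enough, by Example~\ref{Ex:wreath}. We obtain finite
support, with a uniform gap, for acylindrically hyperbolic groups. This class
contains the non-elementary hyperbolic and relatively hyperbolic groups, all but
finitely many mapping class groups, and $\mathrm{Out}(F_n)$ for $n\ge2$; see
\cite{Osin}.

\begin{theorem}\label{Thm:4}
Let $G$ be a countable acylindrically hyperbolic group. There are a finitely
supported symmetric probability measure $\mu_0$ and $\eps>0$ such that every
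admissible $\mu$ with $\|\mu-\mu_0\|_1<\eps$ satisfies
\[
 \limsup_{n\to\infty}\varphi_n(g)\le 1-\tfrac1{500}
 \qquad\text{for all } g\notin\Rad(G).
\]
In particular, if $G$ is finitely generated, then $A_\mu=\Rad(G)$ for some
finitely supported admissible $\mu$.
\end{theorem}

Ratio limits on non-amenable groups, and the boundaries they define, are studied
in \cite{DorOn,Woess}. Avez's theorem is extended to non-symmetric walks in
\cite{DS}. A different description of $C^*$-simplicity by random walks, through
stationary states for the conjugation action, is given in \cite{HK}. The
subgroup $H_0$ in Theorem~\ref{Thm:2} is a point stabilizer in the Furstenberg
boundary. Simplicity of the corresponding $C^*$-algebra is a result of Kawabe
\cite{Kawabe}, and it is not needed for Theorems~\ref{Thm:1} and~\ref{Thm:4}.

Section~\ref{sec:edge} shows that ratio limits are states concentrated at the
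right end of the spectrum of the walk. Section~\ref{sec:ground} proves two
properties of such states, one valid for all measures and one for random
weights. The theorems are deduced in Section~\ref{sec:proofs}, which ends with
the two examples. Section~\ref{sec:aux} contains auxiliary facts on the
Furstenberg boundary and on hyperbolically embedded subgroups.

\section{A limit theorem at the edge of the spectrum}\label{sec:edge}

\subsection{Ground states}
A \emph{state} will mean a state of $C^*_r(G)$, identified with the positive
definite function $g\mapsto\varphi(\la(g))$. The states form a compact set under
pointwise convergence. We write $v_\varphi$ for the cyclic unit vector of
$\pi_\varphi$.

Let $\mathcal S$ be the Banach space of real symmetric functions in $\ell^1(G)$.
For $w\in\mathcal S$ the operator $\la(w)$ is self-adjoint, and the right end of
its spectrum is
\[
 \rho(w)=\max\{\varphi(w):\ \varphi\text{ is a state}\}.
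\]
The function $\rho$ is $1$-Lipschitz on $\mathcal S$. A state attaining the
maximum is called a \emph{ground state} of $w$. The operator
$\rho(w)-\pi_\varphi(w)$ is positive, so every ground state satisfies
\begin{equation}\label{eigen}
 \pi_\varphi(w)v_\varphi=\rho(w)v_\varphi .
\end{equation}
If $w\ge0$, then $|\ip{\la(w)f}{f}|\le\ip{\la(w)|f|}{|f|}$, and hence
$\rho(w)=\|\la(w)\|$. We will also use that a self-adjoint operator $T$ with
$\|T\|\le\rho$ and a unit vector $f$ satisfy
\begin{equation}\label{approx}
 \|Tf-\rho f\|^2\le 2\rho\,\bigl(\rho-\ip{Tf}{f}\bigr).
\end{equation}

Amenability enters through two standard facts, for which see
\cite[Appendices F and G]{BHV}. First, a group $H$ is amenable if and only if
the constant function $1$ is a state of $C^*_r(H)$. Second, an amenable subgroup
$H$ of $G$ satisfies
\begin{equation}\label{weak}
 \|\la_{G/H}(a)\|\le\|\la(a)\|,\qquad a\in\ell^1(G).
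\end{equation}

\subsection{Ratio limits are ground states}
We use the following elementary concentration lemma, in the form given by Bryc,
Kuznetsov and Weso{\l}owski \cite[Lemma~2.3]{BKW}.

\begin{lemma}\label{L:edge}
Let $\sigma$ be a probability measure with $B\in\supp\sigma\subseteq[A,B]$,
where $|A|<B<\infty$. If $F$ is bounded on $\supp\sigma$ and left-continuous at
$B$, then
\[
 \frac{\int F(x)x^n\,\sigma(dx)}{\int x^n\,\sigma(dx)}\longrightarrow F(B).
\]
\end{lemma}

The limit \eqref{energy} below is classical; see \cite{Gerl}.

\begin{theorem}\label{T:edge}
Let $\mu$ be admissible, and put $f_m=\mu^m/\|\mu^m\|_2\in\ell^2(G)$. As
$m\to\infty$,
\begin{equation}\label{energy}
 \ip{\la(\mu)f_m}{f_m}=\frac{\mu^{2m+1}(e)}{\mu^{2m}(e)}\longrightarrow\rho(\mu),
\end{equation}
and
\begin{equation}\label{vector}
 \max_{n\in\{2m,\,2m+1\}}\ \sup_{g\in G}\,
 \bigl|\varphi_n(g)-\ip{\la(g)f_m}{f_m}\bigr|\longrightarrow0 .
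\end{equation}
Hence every subsequence of $(\varphi_n)$ has a pointwise convergent subsequence,
and every ratio limit is a real symmetric function and a ground state of $\mu$.
\end{theorem}

\begin{proof}
Write $P=\la(\mu)$ and $\rho=\rho(\mu)$. Let $\sigma$ be the spectral measure of
$P$ at $\delta_e$, so that $\mu^n(e)=\int x^n\sigma(dx)$. The operator $P$
commutes with right translations. A spectral projection that kills $\delta_e$
therefore kills every $\delta_g$, and so $\supp\sigma$ is the whole spectrum of
$P$.

Choose an odd $k$ with $c=\mu^k(e)>0$. Since $\mu^k-c\delta_e\ge0$, the norm of
$P^k-c$ equals the right end $\rho^k-c$ of its spectrum. Thus
$x^k\ge2c-\rho^k$ on $\supp\sigma$. It follows that
$\rho\in\supp\sigma\subseteq[A,\rho]$ for some $A\in(-\rho,0]$, and
Lemma~\ref{L:edge} with $F(x)=x$ gives $\mu^{n+1}(e)/\mu^n(e)\to\rho$.

By the symmetry of $\mu$,
\[
 \ip{\la(g)\mu^m}{\mu^l}=\sum_y\mu^l(y)\mu^m(y^{-1}g)=\mu^{l+m}(g).
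\]
Taking $l=m$ and $l=m+1$ gives \eqref{energy}, and also
\[
 \varphi_{2m}(g)=\ip{\la(g)f_m}{f_m},\qquad
 \varphi_{2m+1}(g)=\frac{\ip{\la(g)f_m}{Pf_m}}{\ip{f_m}{Pf_m}} .
\]
By \eqref{approx} we have $\|Pf_m-\rho f_m\|\to0$, which yields \eqref{vector}.
The last assertion follows from \eqref{energy}, \eqref{vector} and compactness
of the set of states.
\end{proof}

\section{Properties of ground states}\label{sec:ground}

\subsection{Passing to the cosets of an amenable subgroup}
Replacing a function by its $\ell^2$ norms over cosets can only increase its
matrix coefficients. This is the majorization principle of Herz \cite{Herz}. We
show that at the edge of the spectrum it is asymptotically an equality.

\begin{proposition}\label{P:cosets}
Let $\mu$ be admissible and let $H$ be an amenable subgroup. Let
$f_m\in\ell^2(G)$ be real unit vectors with $\ip{\la(\mu)f_m}{f_m}\to\rho(\mu)$.
Define unit vectors $F_m\in\ell^2(G/H)$ by $F_m(z)=\|\ind_zf_m\|$, where
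$\ind_z$ is the indicator of the coset $z$. Then for every $g\in G$,
\[
 \ip{\la_{G/H}(g)F_m}{F_m}-\ip{\la(g)f_m}{f_m}\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Put $\rho=\rho(\mu)$ and $Q=\la_{G/H}(\mu)$. By \eqref{weak}, $\|Q\|\le\rho$.
For each coset $z$, choose a real unit vector $u_{m,z}$ supported in $z$ with
$\ind_zf_m=F_m(z)u_{m,z}$. Set
\[
 d_m(g,z)=\|u_{m,gz}-\la(g)u_{m,z}\|\in[0,2].
\]
The triangle inequality gives
\begin{equation}\label{cocycle}
 d_m(gh,z)\le d_m(g,hz)+d_m(h,z).
\end{equation}
We have
$\ip{\la(g)f_m}{f_m}=\sum_zF_m(z)F_m(gz)\ip{\la(g)u_{m,z}}{u_{m,gz}}$, so the
difference in the statement equals
\begin{equation}\label{defect}
 \Delta_m(g)=\frac12\sum_{z\in G/H}F_m(z)F_m(gz)\,d_m(g,z)^2\ge0 .
\end{equation}
Averaging with respect to $\mu$, we get
\[
 0\le\sum_g\mu(g)\Delta_m(g)=\ip{QF_m}{F_m}-\ip{\la(\mu)f_m}{f_m}
 \le\rho-\ip{\la(\mu)f_m}{f_m}\longrightarrow0 .
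\]
Therefore $\Delta_m(s)\to0$ for every $s\in\supp\mu$, and
$\ip{QF_m}{F_m}\to\rho$. By \eqref{approx}, the vector $r_m=QF_m-\rho F_m$ tends
to zero in norm. Since $F_m\ge0$ and $\mu$ is symmetric, keeping a single term
of $QF_m$ gives the Harnack inequalities
\begin{equation}\label{harnack}
 \mu(s)F_m(sz)\le\rho F_m(z)+r_m(z),\qquad
 \mu(s)F_m(z)\le\rho F_m(sz)+r_m(sz).
\end{equation}

Call a sequence of sets $B_m\subseteq G/H$ \emph{negligible} if
$\|\ind_{B_m}F_m\|\to0$. The first inequality in \eqref{harnack} implies
\[
 \mu(s)\|\ind_{sB_m}F_m\|\le\rho\|\ind_{B_m}F_m\|+\|r_m\|.
\]
Every element of $G$ is a product of elements of $\supp\mu$. Hence the translate
of a negligible sequence by any fixed element of $G$ is negligible.

Let $G_0$ be the set of $g\in G$ for which the sequence
$B_m(g,\eta)=\{z:d_m(g,z)>\eta\}$ is negligible for every $\eta>0$. By
\eqref{cocycle},
\[
 B_m(gh,2\eta)\subseteq h^{-1}B_m(g,\eta)\cup B_m(h,\eta),
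\]
so $G_0$ is closed under multiplication. Now let $s\in\supp\mu$. Multiply the
second inequality in \eqref{harnack} by $F_m(z)$ and sum over $z\in B_m(s,\eta)$.
Using \eqref{defect} and the Cauchy--Schwarz inequality, we obtain
\[
 \mu(s)\|\ind_{B_m(s,\eta)}F_m\|^2\le
 \frac{2\rho}{\eta^2}\,\Delta_m(s)+\|r_m\|\longrightarrow0 .
\]
Thus $G_0$ contains $\supp\mu$, and $G_0=G$.

Finally, for any $g\in G$ and $\eta>0$, split the sum in \eqref{defect}
according to whether $z\in B_m(g,\eta)$. The Cauchy--Schwarz inequality gives
\[
 \Delta_m(g)\le\tfrac12\eta^2+2\|\ind_{B_m(g,\eta)}F_m\| .
\]
Let $m\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Ground states of random weights}
The function $\rho$ is convex, and ground states give its tangent functionals.
The next lemma adapts the usual argument for almost everywhere differentiability
of convex functions; compare \cite{Phelps}. The additional ingredient is the
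eigenvector equation \eqref{eigen}, which turns a scalar identity into a vector
identity.

\begin{lemma}\label{L:line}
Let $b\in\mathcal S$ be finitely supported and let $w$ be random weights. Almost
surely, every ground state $\varphi$ of $w$ with $\varphi(b)=0$ satisfies
$\pi_\varphi(b)v_\varphi=0$.
\end{lemma}

\begin{proof}
We may assume $b\ne0$. Note that $\|\pi_\varphi(b)v_\varphi\|^2=\varphi(b*b)$.
Let $N_k$ be the set of $u\in\mathcal S$ that have a ground state $\varphi$ with
$\varphi(b)=0$ and $\varphi(b*b)\ge1/k$. Since $\rho$ is continuous and the set
of states is compact, $N_k$ is closed. So $N=\bigcup_kN_k$ is a Borel set, and
we must show that $w\notin N$ almost surely.

We claim that each line parallel to $b$ meets $N$ at most once. Suppose that $u$
and $u+tb$ belong to $N$, with $t\ne0$. Let $\varphi$ and $\psi$ be the
respective ground states from the definition of $N$. As
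$\varphi(b)=\psi(b)=0$,
\[
 \rho(u)=\varphi(u+tb)\le\rho(u+tb)=\psi(u)\le\rho(u).
\]
Thus $\rho(u+tb)=\rho(u)$, and $\varphi$ is a ground state of both $u$ and
$u+tb$. Subtracting the two instances of \eqref{eigen} gives
$t\,\pi_\varphi(b)v_\varphi=0$. This contradicts $\varphi(b*b)>0$ and proves the
claim.

Now condition on the values of $w$ outside $\supp b$. There remain finitely many
coordinates, one for each pair $\{g,g^{-1}\}\subseteq\supp b$, and they have a
joint density. The corresponding section of $N$ meets each line parallel to $b$
at most once. By Fubini's theorem it has Lebesgue measure zero.
\end{proof}

A second application of the lemma turns the vector identity into an operator
identity.

\begin{proposition}\label{P:random}
Let $a\in\mathcal S$ be finitely supported and let $w$ be random weights. Almost
surely, every ground state $\varphi$ of $\mu_w$ with $\varphi(a)=0$ satisfies
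$\pi_\varphi(a)=0$.
\end{proposition}

\begin{proof}
The functions $w$ and $\mu_w$ have the same ground states. For $x\in G$ put
\[
 b_x=a*\delta_x+\delta_{x^{-1}}*a\in\mathcal S .
\]
Since $G$ is countable, almost surely the conclusion of Lemma~\ref{L:line} holds
for $a$ and for all the $b_x$ at once. Fix such a $w$ and a ground state
$\varphi$ with $\varphi(a)=0$, and write $\pi=\pi_\varphi$, $v=v_\varphi$. Then
$\pi(a)v=0$. Because $\pi(a)$ is self-adjoint,
\[
 \varphi(b_x)=\ip{\pi(x)v}{\pi(a)v}+\ip{\pi(a)v}{\pi(x)v}=0 .
\]
It follows that
\[
 0=\pi(b_x)v=\pi(a)\pi(x)v+\pi(x^{-1})\pi(a)v=\pi(a)\pi(x)v
\]
for every $x\in G$. The vector $v$ is cyclic, so $\pi(a)=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Linear relations and the radical}

\begin{proof}[Proof of Theorem~\ref{Thm:2}]
Let $\varphi$ be a ratio limit of $\mu$. By Theorem~\ref{T:edge} and
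Proposition~\ref{P:cosets}, it is a pointwise limit of functions
$g\mapsto\ip{\la_{G/H}(g)F_m}{F_m}$ with $\|F_m\|=1$. Hence
\begin{equation}\label{factor}
 |\varphi(a)|\le\|\la_{G/H}(a)\|,\qquad a\in\ell^1(G).
\end{equation}
The functions $\varphi_n$ are uniformly bounded for large $n$, and each
subsequence has a pointwise convergent subsequence. So \eqref{factor} implies
\eqref{bound}.

Inequality \eqref{factor} says that $\varphi$ defines a state of the
$C^*$-algebra generated by $\la_{G/H}(G)$. Therefore $\pi_\varphi$ is a unital
representation of that algebra. For the amenable subgroup $H_0$ of
Lemma~\ref{L:simple} the algebra is simple. The representation is then faithful,
and hence isometric. This proves \eqref{equal} and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:1}]
(a) Since $G$ is countable, it is enough to treat one element $g\notin\Rad(G)$.
Put $a=2\delta_e-\delta_g-\delta_{g^{-1}}$, and let $w$ satisfy the conclusion
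of Proposition~\ref{P:random} for this $a$. Suppose that
$\limsup_n\varphi_n(g)\ge1$. By Theorem~\ref{T:edge}, $\mu_w$ has a ground state
$\varphi$ with $\varphi(g)=1$. Then $\varphi(a)=0$, and so
\[
 (1-\pi_\varphi(g))^*(1-\pi_\varphi(g))=\pi_\varphi(a)=0 .
\]
Thus $g$ lies in the normal subgroup $N=\{x\in G:\pi_\varphi(x)=1\}$. The
restriction of $\varphi$ to $C^*_r(N)\subseteq C^*_r(G)$ is a state equal to $1$
on $N$, so $N$ is amenable. This gives $g\in\Rad(G)$, a contradiction.

(b) An element $g\in\Rad(G)$ acts trivially on $G/\Rad(G)$. Apply \eqref{bound}
with $H=\Rad(G)$ and $a=\delta_g-\delta_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:3}]
By \eqref{bound}, (i) implies (ii). Since $\mu_w$ is almost surely admissible,
(ii) implies (iii). Assume (iii). We can then choose $w$ with $\mu_w$ admissible
so that $\liminf_n|\varphi_n(a)|=0$ and the conclusion of
Proposition~\ref{P:random} holds. Some ratio limit $\varphi$ of $\mu_w$ has
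$\varphi(a)=0$. It is a ground state, so $\pi_\varphi(a)=0$. By \eqref{equal},
$\la_{G/H_0}(a)=0$, which gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
If $C^*_r(G)$ is simple, its representation $\pi_\varphi$ is isometric.
Conversely, if $\pi_\varphi$ is isometric, then $C^*_r(G)$ is isomorphic to the
simple algebra of Theorem~\ref{Thm:2}.

Suppose that $G$ is $C^*$-simple. By \eqref{weak}, $\la_{G/H}$ is then a
faithful representation of $C^*_r(G)$ for every amenable $H$. So condition (i)
of Theorem~\ref{Thm:3} fails for every $a\ne0$, and (iii) fails with it. Apply
this to the countably many nonzero finitely supported symmetric functions $a$
with rational values.
\end{proof}

\subsection{Finitely supported measures}
Let $\mathbb F$ be the free group of rank three, and let $S$ consist of its free
generators and their inverses. Let $\mu_0$ be the uniform measure on $S$. By
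Kesten's formula \cite{Kesten}, $\rho(\mu_0)=\sqrt5/3$. For $s\in S$, let $V_s$
be the set of reduced words that begin with $s$. We first show that approximate
ground states of $\mu_0$ are spread out.

\begin{lemma}\label{L:free}
Let $\mathcal K$ be a real Hilbert space and let $f\in\ell^2(\mathbb F;\mathcal K)$
be a unit vector. Put $\delta=6\sqrt5\,\bigl(\rho(\mu_0)-\ip{\la(\mu_0)f}{f}\bigr)$.
Then
\[
 \|f(x)\|^2\le\frac\delta4\quad(x\in\mathbb F),\qquad
 \|\ind_{V_s}f\|^2\le\frac{(1+\sqrt\delta)^2}{5}\quad(s\in S).
\]
\end{lemma}

\begin{proof}
The pairs $(x,sx)$ with $s\in S$ and $x\notin V_{s^{-1}}$ list each edge of the
Cayley tree once, directed away from $e$. The root has six outgoing edges. Every
other vertex has five outgoing edges and one incoming edge. Expanding the
squares, we find
\[
 4\|f(e)\|^2+\sum_{s\in S}\ \sum_{x\notin V_{s^{-1}}}\|f(x)-\sqrt5\,f(sx)\|^2
 =10-6\sqrt5\,\ip{\la(\mu_0)f}{f}=\delta .
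\]
This gives the first bound at $x=e$. It holds at every $x$ because right
translation of $f$ does not change $\delta$. The map $x\mapsto sx$ is a bijection
from $\mathbb F\setminus V_{s^{-1}}$ onto $V_s$. The triangle inequality
therefore gives $\sqrt5\,\|\ind_{V_s}f\|\le1+\sqrt\delta$.
\end{proof}

We combine this with partitions of the kind used by Powers \cite{Powers}.

\begin{proof}[Proof of Theorem~\ref{Thm:4}]
Take $K$, $\Gamma=\mathbb F\times K$, $p$ and $E$ from Lemma~\ref{L:proj}, and
regard $\mu_0$ as a measure on $G$. This does not change $\rho(\mu_0)$. Let
$q:G\to\mathbb F$ be $p$ followed by the projection of $\Gamma$ onto
$\mathbb F$. Then $q(xy)=xq(y)$ for $x\in\mathbb F$ and $y\in G$. Hence
multiplication identifies $\mathbb F\times q^{-1}(e)$ with $G$. It identifies
$\ell^2(G)$ with $\ell^2(\mathbb F;\mathcal K)$, where
$\mathcal K=\ell^2(q^{-1}(e))$, and $\ind_{q^{-1}(V)}$ with $\ind_V$.

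For each $g\notin K$ we choose $V\subseteq\mathbb F$ such that $D=q^{-1}(V)$
satisfies
\begin{equation}\label{powers}
 g(G\setminus D)\subseteq D .
\end{equation}
If $g\notin\Gamma$, let $V$ be the projection of $p(g^{-1})E\cup p(g)E$ to
$\mathbb F$. Then $|V|\le2|E|$, and \eqref{powers} follows from
\eqref{behrstock}. If $g\in\Gamma\setminus K$, its component $x\in\mathbb F$ is
a nonempty reduced word, say with first letter $s$ and last letter $t$. Here we
take $V=V_s\cup V_{t^{-1}}$. Then \eqref{powers} holds because $q(gy)=xq(y)$ and
$x(\mathbb F\setminus V_{t^{-1}})\subseteq V_s$.

By Lemma~\ref{L:free}, and since $2/5<0.45$, there is $\eta>0$ independent of
$g$ with the following property. Every real unit vector $f\in\ell^2(G)$ with
\begin{equation}\label{near}
 \ip{\la(\mu_0)f}{f}\ge\rho(\mu_0)-\eta
\end{equation}
satisfies $\|\ind_Df\|^2\le0.45$. For such $f$, \eqref{powers} gives
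\[
 \|\la(g)f-f\|\ge\|\ind_D\la(g)f\|-\|\ind_Df\|
 \ge\|\ind_{G\setminus D}f\|-\|\ind_Df\|\ge\sqrt{0.55}-\sqrt{0.45}>0.07 .
\]
Consequently $\ip{\la(g)f}{f}=1-\frac12\|\la(g)f-f\|^2<1-\frac1{500}$.

Put $\eps=\eta/3$, and let $\mu$ be admissible with $\|\mu-\mu_0\|_1<\eps$. By
\eqref{energy}, the vectors $f_m$ of Theorem~\ref{T:edge} satisfy
\[
 \liminf_m\ip{\la(\mu_0)f_m}{f_m}\ge\rho(\mu)-\eps\ge\rho(\mu_0)-2\eps .
\]
So \eqref{near} holds for $f_m$ when $m$ is large, and \eqref{vector} gives the
asserted bound for all $g\notin K$. This suffices, since $K\subseteq\Rad(G)$.

If $G$ is finitely generated, take $\mu=(1-\theta)\mu_0+\theta\mu_1$, where
$\theta>0$ is small and $\mu_1$ is uniform on a finite symmetric generating set
containing $e$. The bound just proved and Theorem~\ref{Thm:1}(b) give
$A_\mu=\Rad(G)$.
\end{proof}

\subsection{Two examples}

\begin{example}[A relation that does not come from the radical]\label{Ex:tree}
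Le Boudec \cite{LeBoudec} found finitely generated groups $G$ of automorphisms
of a tree with the following properties: $\Rad(G)$ is trivial, the stabilizer
$H$ of an end is amenable, and each half-tree is fixed pointwise by some
nontrivial element. Let $g,h\ne e$ fix two complementary half-trees pointwise.
They have disjoint supports in the set of ends, and hence in $G/H$. Thus
$(1-\la_{G/H}(g))(1-\la_{G/H}(h))=0$. By Theorem~\ref{Thm:2}, every admissible
$\mu$ satisfies
\[
 \mu^n(e)-\mu^n(g)-\mu^n(h)+\mu^n(gh)=o(\mu^n(e)).
\]
\end{example}

\begin{example}[A generating set on which all weights fail]\label{Ex:wreath}
Let $L$ be a free group of rank two and let
$G=L\wr\ZZ=(\bigoplus_{i\in\ZZ}L)\rtimes\langle t\rangle$. An amenable normal
subgroup meets the base group trivially, and so centralizes it. Therefore
$\Rad(G)=\{e\}$.

Consider any admissible measure $\mu=u+c(\delta_t+\delta_{t^{-1}})$, where
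$c>0$ and $u\ge0$ is supported in the copy of $L$ with index $0$. For a real
unit vector $\psi\in\ell^2(L)$ and $\omega$ in the base group, set
\[
 f(t^j\omega)=\frac{\ind_{\{|j|\le M\}}}{\sqrt{2M+1}}
 \prod_{|i|\le M}\psi(\omega_i)\prod_{|i|>M}\delta_e(\omega_i).
\]
This is a unit vector with $\ip{\la(u)f}{f}=\ip{u*\psi}{\psi}$ and
$\ip{\la(t)f}{f}=2M/(2M+1)$. It follows that $\rho(\mu)=\rho(u)+2c$. A ratio
limit $\varphi$ has $\varphi(u)+2c\varphi(t)=\rho(\mu)$ and
$\varphi(u)\le\rho(u)$, which forces $\varphi(t)=1$. Thus
$t\in A_\mu\setminus\Rad(G)$ for every such $\mu$.
\end{example}

\section{Auxiliary results on boundaries and projections}\label{sec:aux}

\subsection{Stabilizers in the Furstenberg boundary}
Let $X$ be the Furstenberg boundary of $G$. We abbreviate ``unital completely
positive'' to u.c.p. The following facts can be found in \cite{KK,BKKO}.
\begin{enumerate}
\item[(F1)] If $\mathcal A\subseteq\mathcal B$ are unital $G$-$C^*$-algebras
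with the same unit, then every equivariant u.c.p.\ map $\mathcal A\to C(X)$ has
an equivariant u.c.p.\ extension to $\mathcal B$.
\item[(F2)] The identity is the only equivariant u.c.p.\ map $C(X)\to C(X)$.
\item[(F3)] Point stabilizers in $X$ are amenable, and the fixed point set of
each $g\in G$ is clopen.
\end{enumerate}
The next lemma is due to Kawabe \cite{Kawabe}; see also \cite{KS}. We recall the
short argument.

\begin{lemma}\label{L:simple}
Let $H_0$ be the stabilizer of a point $x\in X$. Then $H_0$ is amenable, and the
$C^*$-algebra $\mathcal A$ generated by $\la_{G/H_0}(G)$ is simple.
\end{lemma}

\begin{proof}
Amenability is part of (F3). Write $U_g=\la_{G/H_0}(g)$, and let $G$ act on
$\mathcal B=B(\ell^2(G/H_0))$ by conjugation. The formula
$M(f)\delta_{yH_0}=f(yx)\delta_{yH_0}$ defines an equivariant unital
$*$-homomorphism $M:C(X)\to\mathcal B$.

Let $J$ be a proper closed ideal of $\mathcal A$. Apply (F1) first to the
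inclusion of the scalars in $\mathcal A/J$, and then to
$\mathcal A\subseteq\mathcal B$. We obtain an equivariant u.c.p.\ map
$\Psi:\mathcal B\to C(X)$ that vanishes on $J$. By (F2), $\Psi\circ M$ is the
identity. So $M(C(X))$ lies in the multiplicative domain of $\Psi$, and
$\Psi(M(f)TM(f'))=f\,\Psi(T)f'$ for $T\in\mathcal B$ and $f,f'\in C(X)$.

If $gx\ne x$, choose $f$ with $f(x)=1$ whose support is disjoint from its
translate by $g$. Then $M(f)U_gM(f)=0$, so $\Psi(U_g)(x)=0$. If $gx=x$, let $f$
be the indicator of the fixed point set of $g$, which is continuous by (F3).
Then $U_gM(f)=M(f)$, so $\Psi(U_g)(x)=1$. Hence
$\Psi(T)(x)=\ip{T\delta_{H_0}}{\delta_{H_0}}$ for all $T\in\mathcal A$. This
vector state vanishes on the ideal $J$, and $\delta_{H_0}$ is cyclic. Therefore
$J=0$.
\end{proof}

\subsection{Projection to a hyperbolically embedded subgroup}
The last lemma is a form of Behrstock's inequality \cite{Behrstock}. We derive
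it from results of Dahmani, Guirardel and Osin.

\begin{lemma}\label{L:proj}
Let $G$ be acylindrically hyperbolic. There are a finite normal subgroup $K$ of
$G$, a subgroup $\Gamma=\mathbb F\times K$ with $\mathbb F$ free of rank three,
a finite set $E\subseteq\Gamma$, and a map $p:G\to\Gamma$ with the following
properties. First, $p(\gamma y)=\gamma p(y)$ for $\gamma\in\Gamma$ and $y\in G$.
Second, for all $g\in G\setminus\Gamma$ and $y\in G$,
\begin{equation}\label{behrstock}
 p(y)\in p(g^{-1})E\qquad\text{or}\qquad p(gy)\in p(g)E .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem~1.2]{Osin} and \cite[Theorem~6.14]{DGO}, $G$ has a
hyperbolically embedded subgroup $\Gamma=\mathbb F\times K$, where $K$ is the
maximal finite normal subgroup of $G$. We work in the associated relative Cayley
graph. The group $G$ acts on it isometrically from the left, and any two points
of a left coset of $\Gamma$ are joined by an edge labeled by an element of
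$\Gamma$.

The relative metric on $\Gamma$ is proper, and isolated components of geodesic
pentagons have bounded length in that metric \cite[Proposition~4.14]{DGO}. So
there is a finite set $E\subseteq\Gamma$ containing $e$ with the following
property. If a closed path consists of at most five geodesics and meets $\Gamma$
only in the endpoints $\gamma',\gamma$ of one such edge, then
$\gamma\in\gamma'E$.

Let $p(y)$ be a point of $\Gamma$ nearest to $y$. We choose it for one $y$ in
each right coset of $\Gamma$ and extend it equivariantly. A geodesic from $y$ to
$p(y)$ meets $\Gamma$ only at its end. Closing up a polygon with two such
geodesics and one edge, we obtain the following.
\begin{itemize}
\item[($*$)] If $y$ and $y'$ are joined by a concatenation of two geodesics with
no vertex in $\Gamma$, then $p(y)\in p(y')E$.
\end{itemize}

Now let $g\notin\Gamma$ and $y\in G$. The point $g^{-1}p(gy)$ is nearest to $y$
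in the coset $g^{-1}\Gamma$, which is disjoint from $\Gamma$. Let $c$ be a
geodesic from $y$ to this point. It meets $g^{-1}\Gamma$ only at its end.

If $c$ has no vertex in $\Gamma$, extend it by at most one edge to $g^{-1}$.
Then ($*$) gives $p(y)\in p(g^{-1})E$. Otherwise, follow $c$ until it reaches
$\Gamma$ and continue by at most one edge to $e$. This path has no vertex in
$g^{-1}\Gamma$. Its translate by $g$ joins $gy$ to $g$ and has no vertex in
$\Gamma$, so ($*$) gives $p(gy)\in p(g)E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avez} A.~Avez, \emph{Limite de quotients pour des marches al\'eatoires
sur des groupes}, C. R. Acad. Sci. Paris S\'er. A \textbf{276} (1973), 317--320.

\bibitem{Behrstock} J.~Behrstock, \emph{Asymptotic geometry of the mapping class
group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property
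(T)}, Cambridge University Press, 2008.

\bibitem{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa,
\emph{$C^*$-simplicity and the unique trace property for discrete groups},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem{BKW} W.~Bryc, A.~Kuznetsov and J.~Weso{\l}owski, \emph{Limits of random
Motzkin paths with KPZ related asymptotics}, arXiv preprint, 2024.

\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically
embedded subgroups and rotating families in groups acting on hyperbolic spaces},
Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{DorOn} A.~Dor-On, \emph{Toeplitz quotient $C^*$-algebras and ratio
limits for random walks}, Doc. Math. \textbf{26} (2021), 1529--1556.

\bibitem{DS} R.~Dougall and R.~Sharp, \emph{A non-symmetric Kesten criterion and
ratio limit theorem for random walks on amenable groups}, arXiv:2309.01766.

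\bibitem{ER} M.~Elder and C.~Rogers, \emph{On a theorem of Avez}, J. Group
Theory \textbf{22} (2019), 383--395. Numbering as in arXiv:1605.04065.

\bibitem{Gerl} P.~Gerl, \emph{Wahrscheinlichkeitsma{\ss}e auf diskreten
Gruppen}, Arch. Math. (Basel) \textbf{31} (1978), 611--619.

\bibitem{HK} Y.~Hartman and M.~Kalantar, \emph{Stationary $C^*$-dynamical
systems}, J. Eur. Math. Soc. \textbf{25} (2023), 1783--1821.

\bibitem{Herz} C.~Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad.
Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem{KK} M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced
$C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017),
247--267.

\bibitem{KS} M.~Kalantar and E.~Scarparo, \emph{Boundary maps, germs and
quasi-regular representations}, Adv. Math. \textbf{394} (2022), 108130.

\bibitem{Kawabe} T.~Kawabe, \emph{Uniformly recurrent subgroups and the ideal
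structure of reduced crossed products}, arXiv:1701.03413.

\bibitem{Kesten} H.~Kesten, \emph{Symmetric random walks on groups}, Trans.
Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{LeBoudec} A.~Le Boudec, \emph{$C^*$-simplicity and the amenable
radical}, Invent. Math. \textbf{209} (2017), 159--174.

\bibitem{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer.
Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Phelps} R.~R.~Phelps, \emph{Convex Functions, Monotone Operators and
Differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

\bibitem{Powers} R.~T.~Powers, \emph{Simplicity of the $C^*$-algebra associated
with the free group on two generators}, Duke Math. J. \textbf{42} (1975),
151--156.

\bibitem{Woess} W.~Woess, \emph{Ratio limits and Martin boundary}, Doc. Math.
\textbf{26} (2021), 1501--1528.

\end{thebibliography}

\end{document}
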